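\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[in]{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Frac}{Frac}
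\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[The Grothendieck--Serre problem for symmetric spaces]{THE GROTHENDIECK--SERRE PROBLEM FOR SYMMETRIC SPACES OVER SEMILOCAL DEDEKIND RINGS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a semilocal Dedekind domain with fraction field $K$ and with $2\in R^\times$. We prove that a symmetric space under a reductive $R$-group scheme has an $R$-point as soon as it has a $K$-point. More precisely, every $K$-point is joined to an $R$-point by a rational curve. The residue fields are arbitrary and there is no isotropy assumption. For forms of group varieties the condition on $2$ is unnecessary, so the theorem contains the Grothendieck--Serre conjecture over $R$. The proof combines an equivariant Cartan decomposition over the completions of $R$ with weak approximation for tori inverted by an involution. We deduce the existence of integral points over Henselian regular local rings, and the existence of reductive models for involutions and for quadratic descent problems.
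\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The following conjecture goes back to Serre \cite{Ser58} and Grothendieck \cite{Gro58}. We phrase it as a statement about points.

\begin{conj}[Grothendieck--Serre]\label{GS}
Let $R$ be a regular local ring with fraction field $K$. If $X$ is a torsor under a reductive $R$-group scheme, then
\begin{equation}\label{implication}
X(K)\neq\emptyset\quad\Longrightarrow\quad X(R)\neq\emptyset .
\end{equation}
\end{conj}

Colliot-Th\'el\`ene \cite{CT79} raised the same problem for the affine quadric $q=a$, where $q$ is a nondegenerate quadratic form and $a$ is a unit. Torsors and affine quadrics are both symmetric spaces, and we study \eqref{implication} for this whole class. Informally, a symmetric space is a twisted form of $G/H$, where $H$ is open in the fixed group of an involution of $G$.

\begin{defn}\label{def}
Let $G$ be a reductive group scheme over a scheme $B$. A \emph{symmetric space} under $G$ is a smooth, separated, surjective $B$-scheme $X$ of finite type, with a left $G$-action and a morphism $X\to\Aut(G)$, $x\mapsto\theta_x$, subject to the following conditions on points with values in $B$-schemes:
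\begin{enumerate}[label=(\alph*)]
\item the map $G\times_B X\to X\times_B X$, $(g,x)\mapsto(gx,x)$, is smooth and surjective;
\item $\theta_x^2=\mathrm{id}$ and $\theta_{gx}=\Int(g)\circ\theta_x\circ\Int(g)^{-1}$;
\item the stabilizer $G_x$ is an open subgroup scheme of $G^{\theta_x}$.
\end{enumerate}
We say that $X$ is \emph{of group type} if, \'etale locally on $B$, it is a reductive group $G_1$ on which $G=G_1\times G_1$ acts by $(a,b)x=axb^{-1}$, with $\theta_1(a,b)=(b,a)$. We call $X$ \emph{tame} if $2$ is invertible on $B$ or if $X$ is of group type.
\end{defn}

A torsor $E$ under a reductive group $G_1$ is a symmetric space of group type under $\Aut_{G_1}(E)\times G_1$. Our main result is the following.

\begin{thm}\label{main}
Let $R$ be a semilocal Dedekind domain with fraction field $K$, and let $X$ be a tame symmetric space under a reductive $R$-group scheme. For every $x\in X(K)$ there are an open $U\subset\mathbb{A}^1_K$ containing $0$ and $1$ and a morphism $f\colon U\to X_K$ such that
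\[
f(0)=x\qquad\text{and}\qquad f(1)\in X(R).
\]
In particular, $X(K)\neq\emptyset$ if and only if $X(R)\neq\emptyset$.
\end{thm}

The closest earlier results are the following.
\begin{itemize}
\item[(i)] For torsors over semilocal Dedekind rings, \eqref{implication} is a theorem of Guo \cite{Guo22}, which builds on the work of Nisnevich \cite{Nis84} and Tits. Its proof uses Harder's weak approximation \cite{Har68} and Bruhat--Tits theory.
\item[(ii)] In higher dimension, Conjecture \ref{GS} was proved by Fedorov--Panin \cite{FP15} and Panin \cite{Pan20} for rings containing a field, by Liu \cite{Liu26} for unramified rings, and by Guo \cite{Guo26} for quasi-split groups in dimension two.
\item[(iii)] For affine quadrics with $2\in R^\times$, \eqref{implication} was proved by Tursunbaev \cite{Tur26}, after work that includes \cite{Pan09} and \cite{PG26}. For rationally isomorphic hermitian forms over semilocal Dedekind rings, see \cite{BF17}.
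\item[(iv)] Cartan decompositions of symmetric spaces over non-archimedean local fields are due to Benoist--Oh \cite{BO07} and Delorme--S\'echerre \cite{DS11}. For groups over complete discrete valuation rings, see also \cite{AHH21}.
\end{itemize}

Theorem \ref{main} treats all symmetric spaces uniformly, including the exceptional ones and those with disconnected stabilizers. It does not reduce to (i) by moving $x$ in its orbit, because $G(K)x$ may contain no integral point. For example, let $R$ be a discrete valuation ring with $2\in R^\times$, and let $X$ be the space of nondegenerate lines in a split quadratic space $(R^n,q)$. If $q(e)$ has odd valuation, then no $\mathrm{SO}(q)(K)$-translate of the line $Ke$ lies in $X(R)$. A proof must therefore pass from one $G(K)$-orbit to another.

We do this with tori $S$ on which $\theta_x$ acts by inversion. The orbit of $x$ under such a torus is the torus $S/S_x$, whose rational points need not lift to $S$. In \S\ref{approx} we show that local points of these orbits can be approximated by global ones. In \S\ref{decomp} we study the Cartan decomposition of a split group in the presence of a finite group of symmetries. In \S\ref{reduction} we reduce Theorem \ref{main} to the following local statement, which is proved in \S\ref{complete}.

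\begin{thm}\label{local}
Let $O$ be a complete discrete valuation ring with fraction field $F$ and uniformizer $\pi$. Let $X$ be a tame symmetric space under a reductive $O$-group scheme $G$, and let $x\in X(F)$. There is a cocharacter $\lambda\colon\mathbb{G}_{m,O}\to G$ such that
\begin{enumerate}[label={\upshape(\alph*)}]
\item over $F$, we have $\theta_x\circ\lambda=\lambda^{-1}$, and $\lambda(\mu_2)$ fixes $x$;
\item the morphism $c\colon\mathbb{G}_{m,F}\to X_F$ defined by $c(t^2)=\lambda(t)x$ satisfies $c(\pi^{-1})\in X(O)$.
\end{enumerate}
\end{thm}

Unlike the decompositions in (iv), this statement produces an integral point on a space that is not assumed to have one. From Bruhat--Tits theory we use only the Cartan decomposition of split groups, and we do not use (i).

In \S\ref{models} we give applications to reductive models, and we prove \eqref{implication} for tame symmetric spaces over Henselian regular local rings of any dimension. Our method stops there: it does not prove \eqref{implication} over non-Henselian rings of dimension at least two. In particular, it does not settle the ramified case of Conjecture \ref{GS}.

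\subsection*{Notation and conventions}
Reductive group schemes have connected fibers. Stabilizers, centralizers and fixed groups are scheme-theoretic. Given an involution $\theta$, a torus or a cocharacter is \emph{anti-invariant} if $\theta$ acts on it by inversion. An anti-invariant torus over a field is \emph{maximal} if it is maximal among anti-invariant tori over an algebraic closure. Two points of $X(K)$ are \emph{linked} if they are the values at $0$ and $1$ of a morphism to $X_K$ from an open of $\mathbb{A}^1_K$.

Let $O\subset O_1$ be an extension of discrete valuation rings with $O_1\cap\Frac O=O$. A $(\Frac O)$-point of an $O$-scheme that extends over $O_1$ also extends over $O$, as one sees in an affine neighborhood of the image of the closed point. Thus integrality may be checked after such an extension.

\section{Approximation of anti-invariant tori}\label{approx}

Harder \cite{Har68} approximates local maximal tori by global ones; see also \cite[\S2]{Guo22}. We need the analogue for anti-invariant tori. We obtain it from the $(-1)$-eigenspace of the involution on the Lie algebra, in the manner of Kostant--Rallis \cite{KR71}. We give the details because we allow bad characteristics.

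Let $G$ be a reductive group over a field $k$ of characteristic different from $2$, and let $\theta$ be an automorphism with $\theta^2=\mathrm{id}$. Put $H=(G^\theta)^0$, which is smooth, and write $\fg=\fh\oplus\fp$ for the decomposition into the eigenspaces for $1$ and $-1$. We use a theorem of Vust (\cite[\S1]{Vus74}, and \cite[\S2]{Ric82} in odd characteristic): over an algebraically closed field of characteristic different from $2$, a reductive group with a nontrivial involution contains a nontrivial anti-invariant torus.

For a maximal anti-invariant torus $S$ with Lie algebra $\fs$, let $\fs^{\reg}\subset\fs$ be the open on which $d\alpha\neq0$ for all nonzero weights $\alpha$ of $S_{\bar k}$ on $\fg_{\bar k}$.

\begin{lemma}\label{regular}
Let $S\subset G$ be a maximal anti-invariant torus.
\begin{enumerate}[label={\upshape(\alph*)}]
\item The open $\fs^{\reg}$ is nonempty.
\item The map $H\times\fs^{\reg}\to\fp$, $(h,Y)\mapsto\Ad(h)Y$, is smooth.
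\item For $Y\in\fs^{\reg}(k)$ we have $Z_G(Y)^0=Z_G(S)$, and $S$ is the largest anti-invariant central torus of this group.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $k$ is algebraically closed. Put $M=Z_G(S)$ and $\fm=\Lie M$. By the maximality of $S$ and Vust's theorem, $\theta$ is trivial on the derived group of $M$. The radical of $M$ is generated by $S$ and a torus fixed by $\theta$. Hence $\theta$ is trivial on $M/S$, and
\[
\fm\cap\fp=\fs .
\]

(a) Choose a maximal torus $T$ of $M$. It contains $S$, so it is $\theta$-stable. A nonzero weight $\alpha$ is the restriction to $S$ of a root $\beta$ of $T$. We have $\theta\beta\neq\beta$, since $\theta\beta$ restricts to $-\alpha$. The integer
\[
n=\langle\beta,\theta\beta^\vee\rangle=\langle\theta\beta,\beta^\vee\rangle
\]
therefore belongs to $\{-2,-1,0,1\}$.

Suppose that $n=-1$. Then $\beta+\theta\beta$ is a root, and it is a root of $M$ because it is trivial on $S$. Write the $\beta$-string through $\theta\beta$ as $\theta\beta-r\beta,\dots,\theta\beta+(r+1)\beta$. It has at most four terms, so $r\le1$, and the Chevalley structure constant $\pm(r+1)$ is nonzero in $k$. For a generator $e$ of $\fg_\beta$, the bracket $[e,\theta e]$ is thus a nonzero root vector in $\fm$. It also lies in $\fp$, which contradicts $\fm\cap\fp=\fs$.

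So $n\neq-1$. The cocharacter $\eta=\beta^\vee-\theta\beta^\vee$ of $T$ is anti-invariant, hence factors through $S$. Now $\langle\alpha,\eta\rangle=2-n\in\{1,2,4\}$ is nonzero in $k$, so $d\alpha\neq0$.

(b) Write $\fg=\fm\oplus\fn$, where $\fn$ is the sum of the nonzero weight spaces of $S$. Both summands are $\theta$-stable, so $\fp=\fs\oplus(\fn\cap\fp)$. For $Y\in\fs^{\reg}$, the operator $\ad(Y)$ is bijective on $\fn$ and interchanges $\fn\cap\fh$ and $\fn\cap\fp$. The differential $(Z,Y')\mapsto[Z,Y]+Y'$ at $(1,Y)$ is therefore surjective. Smoothness at all points follows by $H$-equivariance.

(c) The group $Z_G(Y)$ contains the smooth connected group $M$ and has Lie algebra $\fm$. Hence its identity component is $M$. The last claim follows from the maximality of $S$.
\end{proof}

Suppose that $Y\in\fp(k)$ and that, over some extension $k'/k$, we have $Y\in(\fs')^{\reg}$ for a maximal anti-invariant torus $S'\subset G_{k'}$. By (c), the $\theta$-stable $k$-group $Z_G(Y)^0$ is reductive. We denote its largest anti-invariant central torus by $S(Y)$. This is a $k$-torus with $S(Y)_{k'}=S'$.

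\begin{lemma}\label{exist}
If $k$ is infinite, then every anti-invariant $k$-cocharacter $\lambda$ of $G$ factors through a maximal anti-invariant $k$-torus.
\end{lemma}

\begin{proof}
Apply Lemma \ref{regular} over $\bar k$. The image of the map in (b) is a nonempty open of $\fp_{\bar k}$, so it contains some $Y\in\fp(k)$. Then $S(Y)$ is a maximal anti-invariant $k$-torus.

Now apply this to the $\theta$-stable reductive group $Z_G(\lambda)$. The resulting torus contains the image of $\lambda$, which is central and anti-invariant. It is maximal in $G$ as well, because every torus containing it centralizes $\lambda$.
\end{proof}

For the rest of this section, $K$ is a field of any characteristic, with a finite nonempty set $\cV$ of inequivalent discrete valuations and completions $K_v$. We fix a tame symmetric space $X$ under a reductive $K$-group $G$ and a point $x\in X(K)$. We put $\theta=\theta_x$ and $H=G_x^0=(G^\theta)^0$.

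\begin{prop}\label{tori}
For each $v\in\cV$, let $\lambda_v$ be an anti-invariant cocharacter of $G_{K_v}$, and let $\Omega_v\subset H(K_v)$ be an open neighborhood of $1$. There are an anti-invariant $K$-torus $S\subset G$ and elements $h_v\in\Omega_v$ such that each $h_v\lambda_vh_v^{-1}$ factors through $S_{K_v}$.
\end{prop}

\begin{proof}
Assume first that $\operatorname{char}K\neq2$. By Lemma \ref{exist}, $\lambda_v$ factors through a maximal anti-invariant $K_v$-torus $S_v$. Smooth morphisms are open on $K_v$-points, so by Lemma \ref{regular} the set $\Ad(\Omega_v)\,\fs_v^{\reg}(K_v)$ is nonempty and open in $\fp(K_v)$. Weak approximation in the vector space $\fp$ gives a $Y\in\fp(K)$ lying in all these sets. Then $S=S(Y)$ satisfies $S_{K_v}=h_vS_vh_v^{-1}$ for some $h_v\in\Omega_v$.

Assume now that $X$ is of group type. Over a separable closure of $K_v$, the group $H$ is the diagonal of $G=G_1\times G_1$, and $\lambda_v=(\lambda_1,\lambda_1^{-1})$. So the centralizer of $\lambda_v$ in $H_{K_v}$ is reductive of maximal rank. Let $T_v$ be a maximal $K_v$-torus of it. The scheme of maximal tori of $H$ is a smooth rational $K$-variety \cite[XIV, 6.1]{SGA3}, hence satisfies weak approximation, and the map $h\mapsto hT_vh^{-1}$ is smooth. Thus there is a maximal $K$-torus $T\subset H$ with $T_{K_v}=h_vT_vh_v^{-1}$ and $h_v\in\Omega_v$. The centralizer $Z_G(T)$ is a $\theta$-stable maximal torus of $G$, through which each $h_v\lambda_vh_v^{-1}$ factors. We take for $S$ its largest anti-invariant subtorus.
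\end{proof}

The last step uses quasi-trivial tori, as in the work of Colliot-Th\'el\`ene--Sansuc \cite{CTS87}. It is essential to apply it to $S/S_x$ rather than to $S$.

\begin{prop}\label{points}
For each $v\in\cV$, let $\lambda_v$ be an anti-invariant cocharacter of $G_{K_v}$ such that $\lambda_v(\mu_2)$ fixes $x$, and define $c_v\colon\mathbb{G}_{m,K_v}\to X_{K_v}$ by $c_v(t^2)=\lambda_v(t)x$. Let $t_v\in K_v^\times$, and let $W_v\subset X(K_v)$ be an open neighborhood of $c_v(t_v)$. Then $x$ is linked to a point of $X(K)$ that lies in every $W_v$.
\end{prop}

\begin{proof}
Apply Proposition \ref{tori} with $\Omega_v=\{h\in H(K_v):hc_v(t_v)\in W_v\}$. Let $\bar S$ be the $K$-torus $S/S_x$, and let $\iota\colon\bar S\to X$ be induced by $s\mapsto sx$. Since $h_v$ fixes $x$, the cocharacter $h_v\lambda_vh_v^{-1}$ sends $\mu_2$ into $S_x$. Its image in $\bar S_{K_v}$ is therefore the square of a $K_v$-cocharacter $\nu_v$, and
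\[
\iota(\nu_v(t_v))=h_vc_v(t_v)\in W_v .
\]

The field of definition $L^{(v)}$ of $\nu_v$ is a finite separable extension of $K$ contained in $K_v$. Composing $\nu_v$ with the norm gives a $K$-homomorphism
\[
P_v=\Res_{L^{(v)}/K}\Gm\longrightarrow\Res_{L^{(v)}/K}\bar S_{L^{(v)}}\longrightarrow\bar S .
\]
The inclusion $L^{(v)}\subset K_v$ singles out a factor $\mathbb{G}_{m,K_v}$ of $(P_v)_{K_v}$, on which this homomorphism is $\nu_v$. Let $\phi\colon P=\prod_vP_v\to\bar S$ be the product of these homomorphisms. For every $v$, the open subset $(\iota\phi)^{-1}(W_v)$ of $P(K_v)$ is then nonempty.

The variety $P$ is open in an affine space, so some $b\in P(K)$ lies in all these subsets. The restriction of $\iota\phi$ to the line through $1$ and $b$ links $x$ to $\iota\phi(b)$.
\end{proof}

\section{An equivariant decomposition of groups}\label{decomp}

In this section $O$ is a complete discrete valuation ring with fraction field $F$, uniformizer $\pi$ and residue field $k$, and $G$ is a split reductive $O$-group with split maximal torus $T$. We use two standard facts. The first is the Cartan decomposition \cite[4.4.3]{BT72}
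\[
G(F)=\coprod_{\mu\in X_*(T)\text{ dominant}}G(O)\mu(\pi)G(O).
\]
The second is that every $O$-cocharacter of $G$ is $G(O)$-conjugate to a cocharacter of $T$ \cite[XXVI, 6.16]{SGA3}.

For a cocharacter $\lambda$, let $Q^+(\lambda)$ and $Q^-(\lambda)$ be the opposite parabolic subgroups formed by the $g$ for which $t\mapsto\lambda(t)g\lambda(t)^{-1}$ extends to $t=0$ and to $t=\infty$, respectively. Their intersection is $Z_G(\lambda)$. If $U^+(\lambda)$ is the unipotent radical of $Q^+(\lambda)$, then multiplication $U^+(\lambda)\times Q^-(\lambda)\to G$ is an open immersion \cite[4.1.7]{Con14}.

Let $\Gr$ be the set $G(F)/G(O)$, with base point $o$. For $p=go\in\Gr$, let $\mathcal{G}_p$ be the $O$-model of $G_F$ obtained by transporting $G$ along $\Int(g)$. Then $\mathcal{G}_p(O)$ is the stabilizer of $p$. For $p,q\in\Gr$, put
\begin{align*}
\Lambda(p,q)&=\{\lambda\colon\mathbb{G}_{m,F}\to G_F\ :\ \lambda\text{ extends to a cocharacter of }\mathcal{G}_p\text{ and }\lambda(\pi)p=q\},\\
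\cQ(p,q)&=\{Q^-(\lambda):\lambda\in\Lambda(p,q)\}.
\end{align*}
If $\lambda\in\Lambda(p,q)$, then $\Int(\lambda(\pi))$ fixes $\lambda$ and carries $\mathcal{G}_p$ to $\mathcal{G}_q$. So inversion is a bijection $\Lambda(p,q)\to\Lambda(q,p)$, and $\cQ(q,p)=\{Q^+(\lambda):\lambda\in\Lambda(p,q)\}$.

\begin{prop}\label{product}
Let $p,q\in\Gr$, and put $\Pi=\mathcal{G}_p(O)\cap\mathcal{G}_q(O)$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item The set $\Lambda(p,q)$ is nonempty, and $\Pi$ acts on it transitively by conjugation.
\item If $p=o$ and $\lambda\in\Lambda(o,q)$, then, with $U^+=U^+(\lambda)$ and $Q^-=Q^-(\lambda)$,
\[
\Pi=\lambda(\pi)U^+(O)\lambda(\pi)^{-1}\cdot Q^-(O).
\]
\item The map $\lambda\mapsto(Q^-(\lambda),Q^+(\lambda))$ is a bijection $\Lambda(p,q)\to\cQ(p,q)\times\cQ(q,p)$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume throughout that $p=o$.

(a) Write $q=g\mu(\pi)o$ with $g\in G(O)$. Then $g\mu g^{-1}\in\Lambda(o,q)$. Any two elements $\lambda,\lambda'$ of $\Lambda(o,q)$ are $G(O)$-conjugate to dominant cocharacters of $T$, and these coincide because the Cartan decomposition is disjoint. So $\lambda'=h\lambda h^{-1}$ with $h\in G(O)$. Then $q=\lambda'(\pi)o=h\lambda(\pi)o=hq$, and $h\in\Pi$.

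(b) Conjugation by $\lambda(\pi)$ maps $U^+(O)$ into itself, and conjugation by $\lambda(\pi)^{-1}$ maps $Q^-(O)$ into itself. So both factors lie in $\Pi$.

Conversely, let $g\in\Pi$, so that $g$ and $g'=\lambda(\pi)^{-1}g\lambda(\pi)$ lie in $G(O)$. Grade $O[G]$ by giving $f$ the weight $m$ if $f(\lambda(t)z\lambda(t)^{-1})=t^mf(z)$. If $f$ has weight $m>0$, then $f(g)=\pi^mf(g')\in\pi O$. This says that the reduction of $g$ lies in $Q^-(k)$. Hence $g$ lies in the open cell, say $g=ua$ with $u\in U^+(O)$ and $a\in Q^-(O)$. Since $a\in\Pi$, we have $u\in\Pi$. Therefore $\lambda(\pi)^{-1}u\lambda(\pi)\in G(O)\cap U^+(F)=U^+(O)$.

(c) Fix $\lambda\in\Lambda(o,q)$ and write $Q^\pm=Q^\pm(\lambda)$. The map is $\Pi$-equivariant. An element of $\Pi$ normalizing both $Q^-$ and $Q^+$ centralizes $\lambda$, so the map is injective by (a).

Again by (a), $\Pi$ is transitive on each factor of the target. For surjectivity it is thus enough to reach the pairs $(Q^-,gQ^+g^{-1})$ with $g\in\Pi$. By (b), we may write $g^{-1}=ua$ with $u\in U^+(F)$ and $a\in Q^-(O)\subset\Pi$. The pair is then the image of $a^{-1}\lambda a$.
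\end{proof}

The next result is an elementary counterpart, for two points of $\Gr$, of unramified descent for buildings and of the fixed point theorem of Prasad--Yu \cite{PY02}.

\begin{prop}\label{fixed}
Let a finite group $\Delta$ act on $O$, fixing $\pi$, and semilinearly on the $O$-group $G$. Assume that the kernel $\Delta_0$ of its action on $k$ has order invertible in $k$. If $q\in\Gr$ is fixed by $\Delta$, then $\Delta$ has a fixed point in each of $\cQ(o,q)$, $\cQ(q,o)$ and $\Lambda(o,q)$.
\end{prop}

\begin{proof}
The group $\Delta$ also acts semilinearly on $\mathcal{G}_q$, so the hypotheses are symmetric in $o$ and $q$. By Proposition \ref{product}(c), it suffices to treat $\cQ=\cQ(o,q)$.

Let $Y$ be the smooth projective $O$-scheme of parabolic subgroups of $G$ \cite[XXVI, 3.3]{SGA3}. Then $\cQ$ is a $\Delta$-stable subset of $Y(F)=Y(O)$. Choose $\lambda\in\Lambda(o,q)$ and a split maximal $O$-torus through which it factors. The map $u\mapsto uQ^-(\lambda)u^{-1}$ identifies $U^+(\lambda)$ with an open of $Y$. This open is the affine space $\prod_\alpha\mathbb{G}_a$ indexed by the roots with $\langle\alpha,\lambda\rangle>0$. By Proposition \ref{product}(a) and (b), in these coordinates
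\begin{equation}\label{box}
\cQ=\prod_{\langle\alpha,\lambda\rangle>0}\pi^{\langle\alpha,\lambda\rangle}O .
\end{equation}

Let $\cQ_n$ be the image of $\cQ$ in $Y(O/\pi^n)$. The set $\cQ_1$ consists of one point $y_1$, which is therefore fixed. Suppose that $y_n\in\cQ_n$ is fixed, with $n\ge1$. The lifts of $y_n$ to $Y(O/\pi^{n+1})$ form a torsor under
\[
V=T_{y_1}(Y_k)\otimes_k\pi^nO/\pi^{n+1}O .
\]
This torsor structure is independent of coordinates, so it is compatible with the semilinear action of $\Delta$ on $V$. By \eqref{box}, the lifts lying in $\cQ_{n+1}$ form a torsor under a $k$-subspace $V'\subset V$, namely the span of the coordinate directions with $\langle\alpha,\lambda\rangle\le n$. This set of lifts is $\Delta$-stable, hence so is its set of differences $V'$.

We have $H^1(\Delta_0,V')=0$ by the assumption on the order of $\Delta_0$, and $H^1(\Delta/\Delta_0,(V')^{\Delta_0})=0$ by the additive form of Hilbert's Theorem 90. So $H^1(\Delta,V')=0$, and $y_n$ has a fixed lift $y_{n+1}\in\cQ_{n+1}$. Since $O$ is complete and \eqref{box} is closed, the $y_n$ define a fixed point of $\cQ$.
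\end{proof}

\section{Reduction: passage to completion}\label{reduction}

\begin{prop}\label{reduce}
Theorem \ref{local} implies Theorem \ref{main}.
\end{prop}

\begin{proof}
We may assume that $R$ is not a field. Let $\cV$ be the set of valuations attached to the maximal ideals of $R$, and let $R_v$ be the completions, with uniformizers $\pi_v$. For each $v$, Theorem \ref{local} gives an anti-invariant cocharacter $\lambda_v$ such that $\lambda_v(\mu_2)$ fixes $x$ and $c_v(\pi_v^{-1})\in X(R_v)$.

The subset $W_v=X(R_v)$ is open in $X(K_v)$. By Proposition \ref{points}, $x$ is linked to a point $x'\in X(K)$ that lies in every $X(R_v)$. Then $x'$ extends over each local ring of $R$, and these extensions glue to a point of $X(R)$.
\end{proof}

\section{The complete case}\label{complete}

We first recall the Cartan map. Let $x,y$ be two points of a symmetric space $X$ with values in the same scheme. \'Etale locally we may write $x=gy$, and we put
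\[
\tau(x,y)=g\,\theta_y(g)^{-1}.
\]
Since $G_y\subset G^{\theta_y}$, this does not depend on $g$, so it defines a morphism $\tau\colon X\times X\to G$. From Definition \ref{def}(b) we get
\begin{equation}\label{tau}
\theta_x=\Int(\tau(x,y))\circ\theta_y,\qquad
\theta_x(\tau(x,y))=\tau(x,y)^{-1},\qquad
\tau(x,z)=\tau(x,y)\tau(y,z).
\end{equation}
Indeed, the first identity is a restatement of that condition. The second follows from the first and from $\theta_y(\tau(x,y))=\tau(x,y)^{-1}$. For the third, write $x=gy$ and $y=hz$; then $\tau(x,z)=g\,\tau(y,z)\,\theta_z(g)^{-1}=g\,\theta_y(g)^{-1}\tau(y,z)$.

From now on, $O$, $F$, $\pi$, $G$ and $X$ are as in Theorem \ref{local}. The Cartan map detects integrality.

\begin{lemma}\label{criterion}
If $x\in X(F)$ and $y\in X(O)$ satisfy $\tau(x,y)\in G(O)$, then $x\in X(O)$.
\end{lemma}

\begin{proof}
We may replace $F$ by a finite separable extension. If $X$ is of group type, we may thus assume that $X=G_1$ and $y=1$. Then $\tau(x,y)=(x,x^{-1})$, and the claim is clear.

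Otherwise $2\in O^\times$. We may assume that $G$ is split and that $x=gy$ with $g\in G(F)$. Let $\Delta=\mathbb{Z}/2$ act trivially on $O$ and through $\theta_y$ on $G$. It fixes $q=g^{-1}o\in\Gr$, because $\theta_y(g^{-1})=g^{-1}\tau(x,y)$. By Proposition \ref{fixed}, there is a $\mu\in\Lambda(o,q)$ with $\theta_y\circ\mu=\mu$.

The cocharacter $\mu$ factors through the identity component of $G_F^{\theta_y}$, so $\mu(\pi)$ fixes $y$. The equality $\mu(\pi)o=g^{-1}o$ means that $g\mu(\pi)\in G(O)$. Therefore $x=g\mu(\pi)y\in X(O)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Since $X$ is smooth and surjective over the Henselian ring $O$, there is a finite unramified Galois extension $O'/O$ that splits $G$ and over which $X$ has a point $y$. Let $\Gamma$ be its Galois group, and put $F'=\Frac O'$. We use the notation of \S\ref{decomp} for $G_{O'}$, and set
\[
\tau=\tau(x,y)\in G(F'),\qquad q=\tau o\in\Gr .
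\]
We proceed in three steps.

\smallskip
(i) \emph{Construction of $\lambda$.} For $\gamma\in\Gamma$, we have $\gamma(\tau)=\tau(x,\gamma y)=\tau\cdot\tau(y,\gamma y)$, and $\tau(y,\gamma y)\in G(O')$. So $\Gamma$ fixes $q$. It acts faithfully on the residue field of $O'$, so by Proposition \ref{fixed} it fixes some $Q\in\cQ(o,q)$.

Since $\theta_y$ is an automorphism of $G_{O'}$, the involution $\theta_x=\Int(\tau)\circ\theta_y$ carries the model $\mathcal{G}_o$ to $\mathcal{G}_q$. Hence there is a well-defined map
\[
s\colon\Gr\to\Gr,\qquad s(go)=\theta_x(g)q .
\]
By \eqref{tau}, we have $s(q)=\theta_x(\tau)\tau o=o$. If $\mu\in\Lambda(o,q)$, then $\theta_x\circ\mu$ extends to $\mathcal{G}_q$, and
\[
\theta_x(\mu(\pi))q=s(\mu(\pi)o)=s(q)=o .
\]
So $\theta_x\circ\mu\in\Lambda(q,o)$. It follows that $\theta_x(Q)\in\cQ(q,o)$.

By Proposition \ref{product}(c), there is a unique $\lambda\in\Lambda(o,q)$ with
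\[
Q^-(\lambda)=Q,\qquad Q^+(\lambda)=\theta_x(Q).
\]
This pair is fixed by $\Gamma$, because $\theta_x$ is defined over $F$. By uniqueness $\lambda$ is fixed by $\Gamma$, so it descends to an $O$-cocharacter of $G$. The cocharacter $(\theta_x\circ\lambda)^{-1}$ also lies in $\Lambda(o,q)$ and gives the same pair of parabolic subgroups. Therefore $\theta_x\circ\lambda=\lambda^{-1}$.

\smallskip
(ii) \emph{Integrality over a ramified extension.} Adjoin a square root $\varpi$ of $\pi$. Both $O[\varpi]$ and $O'[\varpi]$ are complete discrete valuation rings. Put
\[
x_1=\lambda(\varpi)^{-1}x\in X(F(\varpi)).
\]
We have $\tau(x_1,x)=\lambda(\varpi)^{-1}\theta_x(\lambda(\varpi))=\lambda(\pi)^{-1}$. By \eqref{tau},
\[
\tau(x_1,y)=\lambda(\pi)^{-1}\tau,
\]
and this lies in $G(O')$ because $\lambda(\pi)o=q=\tau o$. Lemma \ref{criterion}, applied over $O'[\varpi]$, shows that $x_1$ is integral. So $x_1\in X(O[\varpi])$.

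\smallskip
(iii) \emph{Descent to $O$.} We claim that $\lambda(\mu_2)$ fixes $x$. Since $\lambda$ is anti-invariant, $\lambda(\mu_2)\subset G^{\theta_x}$. In the group type case $G^{\theta_x}=G_x$, and the claim follows.

Assume that $2\in O^\times$, and put $z=\lambda(-1)\in G(O)$. The automorphism $\varpi\mapsto-\varpi$ of $O[\varpi]$ sends $x_1$ to $zx_1$ and is trivial on the residue field. Thus the reduction of $z$ fixes the reduction of $x_1$. The cocharacter $\lambda$ is also anti-invariant for $\theta_{x_1}$, so $z$ is an $O[\varpi]$-point of $G^{\theta_{x_1}}$. We have just seen that its closed point lies in the open subgroup $G_{x_1}$. Hence $z\in G_{x_1}(O[\varpi])$. As $z$ commutes with $\lambda(\varpi)$, it fixes $x=\lambda(\varpi)x_1$, which proves the claim.

The morphism $c$ is therefore defined, and $c(\pi^{-1})=x_1$ is an $F$-point that is integral over $O[\varpi]$. So it lies in $X(O)$.
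\end{proof}

By Proposition \ref{reduce}, this completes the proof of Theorem \ref{main}.

\section{Regular base schemes and existence of reductive models}\label{models}

The usual induction from discrete valuation rings to regular local rings passes through imperfect residue fields, even when the ring one starts with has a perfect one. Theorem \ref{main} allows this.

\begin{cor}\label{hensel}
Let $X$ be a tame symmetric space over a regular integral scheme $B$. If the generic fiber of $X$ has a rational point, then $X(\mathcal{O}_{B,b}^h)\neq\emptyset$ for every $b\in B$. In particular, \eqref{implication} holds for tame symmetric spaces over Henselian regular local rings.
\end{cor}

\begin{proof}
Let $A=\mathcal{O}_{B,b}$. If $A$ is not a field, choose a regular parameter $a$. Theorem \ref{main} for the discrete valuation ring $A_{(a)}$ gives a point of $X$ over $\Frac(A/a)$, and $A/a$ is regular. By induction on $\dim A$, there is a point over the residue field of $A$. It lifts to the Henselization because $X$ is smooth.
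\end{proof}

In \cite[\S6]{Guo22}, the case of torsors is used to show that reductive models are unique. General symmetric spaces give existence statements. In the rest of the paper, $R$ is a semilocal Dedekind domain with fraction field $K$.

\begin{thm}\label{involutions}
Assume that $2\in R^\times$, and let $G$ be a semisimple $R$-group scheme. Every involution $\theta$ of $G_K$ is conjugate under $G^{\ad}(\bar K)$ to an involution of the $R$-group $G$.
\end{thm}

\begin{proof}
Let $I\subset\Aut(G)$ be the closed subscheme defined by $\sigma^2=\mathrm{id}$. It is the fixed locus of inversion, so it is smooth over $R$. Its relative tangent space at $\sigma$ is the $(-1)$-eigenspace of $\sigma$ on $\Lie G^{\ad}$. The differential $Z\mapsto Z-\sigma(Z)$ of the conjugation action maps onto this space. Thus the action map $G^{\ad}\times I\to I\times I$ is smooth. The stabilizer of $\sigma$ is $(G^{\ad})^\sigma$.

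Choose a connected finite \'etale Galois cover $R'/R$ that splits $G$ \cite[XXIV, 4.1.6]{SGA3}, and a pinning of $G_{R'}$, with torus $T$ in the adjoint group. By \cite[Thm.~7.5]{Ste68}, over $\bar K$ the involution $\theta$ preserves a Borel subgroup and a maximal torus of it. So $\theta$ is conjugate to $\Int(t)\circ\delta$, where $t\in T(\bar K)$ and $\delta$ is a pinned automorphism with $\delta^2=\mathrm{id}$. After conjugating by an element of $T(\bar K)$, we may assume that $\delta(t)=t$, and then $t^2=1$. Both $t$ and $\delta$ extend over $R'$. So $\theta$ is geometrically conjugate to some $\theta_0\in I(R')$.

The orbit $X'$ of $\theta_0$ is open in $I_{R'}$ and is a symmetric space under $G^{\ad}_{R'}$. Let $\gamma\in\Gal(R'/R)$. As $\theta$ is defined over $K$, the generic point of $\gamma\theta_0$ lies in $X'$. The element $\tau(\gamma\theta_0,\theta_0)$ acts on $G$ as $(\gamma\theta_0)\circ\theta_0$, so it lies in $G^{\ad}(R')$. Lemma \ref{criterion}, applied over the completions of $R'$, gives $\gamma\theta_0\in X'(R')$.

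Hence $X'$ is Galois-stable. It descends to an open $X\subset I$, which is a symmetric space under $G^{\ad}$ with $\theta\in X(K)$. By Theorem \ref{main}, $X(R)\neq\emptyset$.
\end{proof}

For instance, let $G$ be of type $E_8$. If $G(K)$ contains an element of order $2$ with centralizer of type $D_8$, or of type $E_7\times A_1$, then $G(R)$ contains one of the same kind.

\begin{cor}\label{descent}
Let $R'$ be a quadratic \'etale $R$-algebra, and put $K'=R'\otimes_RK$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item For every reductive $R$-group scheme $G$, a class in $H^1_{\text{\'et}}(R',G)$ comes from $H^1_{\text{\'et}}(R,G)$ if and only if its image in $H^1_{\text{\'et}}(K',G)$ comes from $H^1_{\text{\'et}}(K,G)$.
\item Assume that $2\in R^\times$. A semisimple $R'$-group scheme $G'$ descends to $R$ if and only if $G'_{K'}$ descends to $K$.
\end{enumerate}
\end{cor}

\begin{proof}
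In both parts, the condition is clearly necessary.

(a) Let $E$ be a $G$-torsor over $R'$. The quotient $X=(\Res_{R'/R}E)/G$ classifies the $G$-torsors $E_0$ equipped with an isomorphism from the base change of $E_0$ along $R\to R'$ to $E$. \'Etale locally it is $(G\times G)/G$, so it is a smooth affine $R$-scheme. The reductive group $\Res_{R'/R}\Aut_G(E)$ acts on it. A point $E_0$ of $X$ identifies this group with $\Res_{R'/R}(\Aut_G(E_0)_{R'})$, on which the nontrivial automorphism of $R'/R$ defines an involution. With these involutions, $X$ is a symmetric space of group type. Theorem \ref{main} now gives the claim.

(b) Put $G=\Res_{R'/R}G'$, so that $G_{R'}$ is the product of $G'$ and its conjugate. A descent of $G'_{K'}$ to $K$ defines an involution of $G_K$ that interchanges the two factors of $G_{K'}$. Inner automorphisms preserve each factor. So by Theorem \ref{involutions}, $G$ has an involution $\theta'$ that interchanges the two factors over $K'$, and hence over $R'$. The projection $(G^{\theta'})_{R'}\to G'$ is then an isomorphism, so $G^{\theta'}$ is the required semisimple $R$-group.
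\end{proof}

In Corollary \ref{descent}, the given descent to $K$ is allowed to have bad reduction. The conclusion is that some descent, in general a different one, has good reduction at all the maximal ideals of $R$ at once.

\end{document}
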